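\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\title{Convergence to phase mixtures for weak solutions of the compressible Navier--Stokes equations\\ with a non-monotone pressure}
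\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-time behaviour of large weak solutions to the three-dimensional compressible Navier--Stokes equations with an arbitrary non-monotone pressure of growth $\gamma>3/2$. Every measurable arrangement of phases with a common pressure is an equilibrium, so the set of equilibria is not compact. We prove that each finite energy weak solution converges strongly to a single equilibrium, unless all its limit states are degenerate in an explicit sense. Thus the flow does not create finer and finer microstructure. For polynomial pressure laws, the volume fractions of the phases converge for all data. Moreover, every stable phase mixture, however irregular, is Lyapunov stable in the energy space, even when it is not a local minimizer of the energy. The proof writes the velocity as a material derivative plus a term that is integrable in time. This yields a weighted compactness estimate of Bresch--Jabin type which is uniform in time.
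\end{abstract}

\tableofcontents

\section{Introduction}

Global weak solutions of the barotropic Navier--Stokes system
\begin{align}
&\pt\vr+\Div(\vr\vu)=0,\label{CE}\\
&\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla\pi(\vr)=\mu\Delta\vu+(\mu+\lambda)\nabla\Div\vu\label{ME}
\end{align}
were first constructed for increasing pressures $\pi$, by Lions \cite{Lions} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Here $\vr$ is the density and $\vu$ the velocity. Much later work has aimed at removing monotonicity. We mention Feireisl \cite{F2002}, Bresch and Jabin \cite{BJ}, and Chaudhuri, Mucha and Pokorn\'y \cite{CMP}, who combined the two approaches for a simplified momentum equation.

The physical reason for admitting such pressures is that they describe changes of phase, as in a van der Waals fluid. The existence theory does not say whether its solutions actually separate into phases and settle. This is the question of the present paper. We work on the torus $\T^3=\R^3/\mathbb Z^3$, with $\mu>0$ and $\nu:=2\mu+\lambda>0$.

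The difficulty is again the compactness of the density. If $\pi(r_1)=\pi(r_2)$, then every measurable function with values in $\{r_1,r_2\}$ is a static solution. Neither the energy nor the effective viscous flux prevents the phases from mixing ever more finely. Compactness can only be inherited from the initial data, and the estimates that propagate it \cite{BJ,CMP,CDL} require $\nabla\vu$ to be \emph{integrable} in time. On $(0,\infty)$ the energy gives only \emph{square} integrability.

This gap is real. Let $U$ be smooth and periodic with $U'\ne0$ a.e., let $\vr_*$ take the two values $r_1,r_2$, and put
\begin{equation}\label{shear}
\vu=\Big(\frac{U(x_2)}{1+t},0,0\Big),\qquad \vr=\vr_*\big(x_1-U(x_2)\log(1+t)\big).
\end{equation}
This pair solves \eqref{CE}--\eqref{ME} with an external force of size $\|U\|_{C^2}/(1+t)$. Its pressure is constant and its total dissipation is finite, but $\vr(t)$ converges only weakly, to its mean. A proof of strong convergence must therefore use the unforced equations more precisely than through the energy.

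We show that, near a non-degenerate mixture, the velocity has the form
\[
\vu=(\pt+\vu\cdot\nabla)\vxi+\vV,
\]
where $\vxi$ has the size of the square root of the dissipation and $\vV$ has the size of the dissipation itself. The first part is a reversible displacement, and we absorb it into the kernel of the compactness estimate. The second part is integrable in time, and we control it by weights.

\section{Assumptions, Main results and Idea of the proof}

We assume that $\pi\in C^1([0,\infty))$ and
\begin{equation}\label{pre}
\pi(0)=0,\quad \pi(\vr)>0\ \text{ for }\vr>0,\quad a_2\vr^\gamma-C\le\pi(\vr)\le C+a_1\vr^\gamma,\quad \gamma>\tfrac32,
\end{equation}
with $a_1,a_2,C>0$. Nothing is required of the sign or the growth of $\pi'$. The pressure potential is $\Pi(\vr)=\vr\int_1^\vr\pi(r)r^{-2}\dd r$.

We write $\av f=\int_{\T^3}f\dd x$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\T^3)}$. The material derivative is understood as $D_tf=\pt f+\Div(f\vu)-f\Div\vu$. The operator $\Delta^{-1}$ acts on the mean-free part of its argument, and $\mathcal R=\nabla^2\Delta^{-1}$. The distance on the torus is denoted by $|x-y|$. Finally, $T_k(r)=kT(r/k)$, where $T$ is smooth and concave, with $T(r)=r$ for $r\le1$ and $T(r)=2$ for $r\ge3$.

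\subsection{Definition of weak solution}

The initial density $\vr_0\ge0$ and momentum $\mathbf m_0$ satisfy
\[
M=\av{\vr_0}>0,\qquad E_0=\int_{\T^3}\Big(\frac{|\mathbf m_0|^2}{2\vr_0}+\Pi(\vr_0)\Big)\dd x<\infty .
\]

\begin{df}\label{d:wsol}
A pair $(\vr,\vu)$ is a \emph{weak solution} if
\[
0\le\vr\in C_{\rm weak}([0,\infty);L^\gamma),\quad \vr\vu\in C_{\rm weak}([0,\infty);L^{\frac{2\gamma}{\gamma+1}}),\quad \vu\in L^2_{\rm loc}([0,\infty);W^{1,2}),
\]
and the following holds:
\begin{itemize}[leftmargin=*]
\item Equations \eqref{CE}--\eqref{ME} are satisfied in the sense of distributions, and $(\vr,\vr\vu)(0)=(\vr_0,\mathbf m_0)$.
\item For a.e.\ $\tau>0$, the energy $E=\av{\frac12\vr|\vu|^2+\Pi(\vr)}$ satisfies
\begin{equation}\label{EI}
E(\tau)+\int_0^\tau\big(\mu\|\nabla\vu\|_2^2+(\mu+\lambda)\|\Div\vu\|_2^2\big)\dd t\le E_0 .
\end{equation}
\end{itemize}
\end{df}

Mass and momentum are conserved. After a Galilean transformation we may assume that $\av{\mathbf m_0}=0$, and \emph{we do so throughout}.

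We do not include the renormalized continuity equation in the definition, because it is automatic (Proposition \ref{p:ren}). For every $b\in C^1([0,\infty))$ with compactly supported derivative,
\begin{equation}\label{REN}
\pt b(\vr)+\Div(b(\vr)\vu)=\big(b(\vr)-\vr b'(\vr)\big)\Div\vu .
\end{equation}
In particular, $\vr\in C([0,\infty);L^1(\T^3))$.

Let $\sigma_t$ be the distribution of the density at time $t$, that is, $\sigma_t(A)=|\{x:\vr(t,x)\in A\}|$. We denote by $\omega$ the set of narrow limit points of $\sigma_t$ as $t\to\infty$.

\begin{df}
A probability measure $\sigma$ on $(0,\infty)$ is \emph{static}, with pressure $P_*$, if it is supported in $\pi^{-1}(P_*)$. It is \emph{non-degenerate} if, in addition,
\begin{equation}\label{ND}
\pi'\ne0\ \text{ on }\pi^{-1}(P_*)\qquad\text{and}\qquad\int\frac{\dd\sigma(r)}{r\pi'(r)}\ne0 .
\end{equation}
It is \emph{stable} if it is non-degenerate and $\pi'>0$ on its support.
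\end{df}

The integral in \eqref{ND} is the compressibility of the mixture. It may have either sign.

\subsection{Results for the long-time behaviour}

\begin{thm}\label{th:law}
Assume \eqref{pre} and let $(\vr,\vu)$ be a weak solution. Then $\vu\in L^2(0,\infty;W^{1,2}(\T^3))$, and $\omega$ is a non-empty set of static measures with mean $M$. If $\pi$ is a polynomial, then $\omega$ consists of a single measure.
\end{thm}

Theorem \ref{th:law} covers the truncated virial laws, but it gives no information on the position of the phases. The next statement is our main result.

\begin{thm}\label{th:main}
Assume \eqref{pre} and let $(\vr,\vu)$ be a weak solution. Suppose that $\omega$ contains at least one non-degenerate measure, with pressure $P_*$. Then there is a function $\vr_\infty$ with $\pi(\vr_\infty)=P_*$ a.e.\ such that
\[
\vr(t)\to\vr_\infty\quad\text{strongly in }L^q(\T^3)\text{ as }t\to\infty,\qquad 1\le q<\gamma .
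\]
\end{thm}

The data may be large, the initial density may be unbounded, and vacuum is allowed. The third result shows that every stable mixture has a neighbourhood of data to which Theorem \ref{th:main} applies.

\begin{thm}\label{th:stab}
Assume \eqref{pre} and let $\vr_*$ be any measurable function whose distribution is stable. For every $\ep>0$ there is $\delta>0$ with the following property. If
\[
\|\vr_0-\vr_*\|_\gamma+\int_{\T^3}\frac{|\mathbf m_0|^2}{\vr_0}\dd x\le\delta,
\]
then every weak solution with these data satisfies
\[
\|\vr(t)-\vr_*\|_\gamma+\int_{\T^3}\vr|\vu|^2(t)\dd x\le\ep\quad\text{for a.e. }t>0,
\]
and it converges to a static state as in Theorem \ref{th:main}.
\end{thm}

The pressure of $\vr_*$ need not be the Maxwell pressure. The theorem thus includes metastable states, whose energy is lowered by an arbitrarily small nucleus of another phase.

\begin{rmk}
Here are two further situations covered by Theorem \ref{th:main}.
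\begin{itemize}[leftmargin=*]
\item Let $\pi$ have the van der Waals shape: $\pi'<0$ on an interval $(a,b)$, and $\pi'>0$ on $(0,a)\cup(b,\infty)$. Except for two values of $M$, every degenerate static measure with mean $M$ charges $[a,b]$. So for all other $M$ the density converges strongly as soon as one element of $\omega$ gives no weight to the spinodal interval.
\item By Fatou's lemma, $\int\Pi\dd\sigma\le E_0$ for $\sigma\in\omega$. So every weak solution converges strongly if $E_0$ lies below the energies of all degenerate static measures with mean $M$.
\end{itemize}
\end{rmk}

For strictly increasing pressure, convergence to equilibrium is due to Feireisl and Petzeltov\'a \cite{FP} and to Novotn\'y and Stra\v skraba \cite{NS}. In that case oscillations of the density are damped and the equilibria form a compact set.

For non-monotone laws, the long-time results known to us concern one-dimensional or quasi-static models, in which there is no stirring. The problem goes back to Andrews and Ball \cite{AB}. Pego \cite{Pego} proved convergence and the stability of phase mixtures in one-dimensional viscoelasticity, and Friesecke and McLeod \cite{FM} showed that the dynamics prevents the formation of microstructure. See also \cite{BS,DZ,HK,NCP}, and \cite{Tz} for the persistence of oscillations present in the data. To our knowledge, Theorems \ref{th:law}--\ref{th:stab} are the first results of this kind for finite energy solutions of \eqref{CE}--\eqref{ME} in more than one dimension.

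Weak solutions with non-monotone pressure are constructed in \cite{F2002} for $\gamma>3/2$, when $\pi'$ is comparable to $\vr^{\gamma-1}$ at infinity. They are constructed in \cite{BJ} for $\gamma>9/5$, when $|\pi'|\le C\vr^{\gamma-1}$. For the power law, the range of $\gamma$ has recently been enlarged \cite{HPZ,LZ}. Our theorems apply to all weak solutions, however they are obtained, and we do not extend the existence theory.

We also leave open the strong convergence towards degenerate states. Park and Pego \cite{PP} showed, for a quasi-static model, that solutions can fail to converge along a family of such states.

\subsection{The idea of the proof of Theorems \ref{th:law} and \ref{th:main}}

\begin{itemize}[leftmargin=*]
\item[-] \textbf{Dissipation of the pressure.} We introduce a quantity $\Q(t)$, integrable on $(0,\infty)$, which controls $\|\nabla\vu\|_2^2$ and the variance of the truncated pressure.

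\item[-] \textbf{Masses of the phases.} A particle that changes phase has a pressure far from the mean. Hence the mass of each phase changes at a rate $O(\Q)$. Since the total volume is fixed, these masses determine the common pressure. This part adapts the argument of Andrews and Ball \cite{AB}; see also \cite{NCP}.

\item[-] \textbf{Decomposition of the velocity.} The logarithmic strain $z$ of a particle, relative to the equilibrium density of its phase, satisfies $\|z\|_2^2\le C\Q$ and $\|D_tz-\Div\vu\|_1\le C\Q$. The momentum equation gives a similar relation for the solenoidal part of $\vu$. Together they yield $\vu=D_t\vxi+\vV$. No linear stability of the limit is used.

\item[-] \textbf{Weighted inequality.} We correct the kernel $(|x-y|+h)^{-4}$ by a bounded factor depending on $\vxi$. This removes $D_t\vxi$ up to quadratic terms. What remains is absorbed by damped weights, as in \cite{BJ,CMP}.

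\item[-] \textbf{Removal of the weights.} The gradient of $\vV$ behaves only like a singular integral of an $L^1$ function, which costs a factor $|\log h|$. As in the work of Bouchut and Crippa \cite{BC}, this loss is acceptable because it comes with a small constant, here $\int_T^\infty\Q\dd t$.
\end{itemize}

\subsection{The idea of the proof of Theorem \ref{th:stab}}

We subtract from the energy a linear combination of the masses of the stable phases, so that it becomes coercive. The time derivative of the correction lives on thin layers of densities around these phases. There the pressure pushes the density back, and the inertial terms are of higher order.

\section{Proof of Theorem \ref{th:law}}

Constants may depend on $\pi,\mu,\lambda$ and on upper bounds for $E_0$ and $1/M$. From Section \ref{s:mass} on they may also depend on the reference state. They never depend on time.

\subsection{Uniform estimates}

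Since $\av{\vr\vu}=0$, we have $M|\av\vu|\le\|\vr\|_{6/5}\|\vu-\av\vu\|_6$. Together with \eqref{EI}, this gives
\begin{equation}\label{basic}
\|\vr(t)\|_\gamma+\|\sqrt\vr\,\vu(t)\|_2\le C,\qquad\|\vu\|_6\le C\|\nabla\vu\|_2,\qquad\int_0^\infty\|\nabla\vu\|_2^2\dd t\le C .
\end{equation}
Put $\gamma_0=\min\{\gamma,2\}$ and $\theta=\frac23-\frac1{\gamma_0}>0$.

\begin{lemma}\label{l:flux}
Let $b\in C^1([0,\infty))$ have compactly supported derivative. Let $n(t)$ be the measure of the set where $b(\vr(t))\ne0$ or $b'(\vr(t))\ne0$. Then
\[
\int_0^\tau\!\!\int_{\T^3}b(\vr)\big(\pi(\vr)-\av{\pi(\vr)}-\nu\Div\vu\big)\dd x\dd t=I(\tau)-I(0)+\int_0^\tau R\dd t,
\]
where
\[
|I|\le C_b\,n^{(1+\theta)/2}\|\sqrt\vr\,\vu\|_2,\qquad |R|\le C_b\,n^\theta\|\nabla\vu\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\vphi=\nabla\Delta^{-1}b(\vr)$. By \eqref{REN},
\[
\pt\vphi=-\mathcal R(b(\vr)\vu)+\nabla\Delta^{-1}\big((b(\vr)-\vr b'(\vr))\Div\vu\big).
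\]
Define $q_1,q_2$ by $\frac1{q_1}=\frac16+\theta$ and $\frac1{q_2}=\frac16+\frac\theta2$. The Calder\'on--Zygmund, Sobolev and H\"older inequalities give
\[
\|\nabla\vphi\|_{1/\theta}\le C_bn^\theta,\qquad\|\pt\vphi\|_{q_1}\le C_bn^\theta\|\nabla\vu\|_2,\qquad\|\vphi\|_{q_2}\le C_bn^{(1+\theta)/2}.
\]
We test \eqref{ME} with a spatial mollification of $\vphi$ and then remove the mollification. In the pressure term this is possible because $\Div\vphi$ is bounded. We obtain the identity with
\[
I=\av{\vr\vu\cdot\vphi},\qquad R=-\av{\vr\vu\cdot\pt\vphi+\vr\vu\otimes\vu:\nabla\vphi}.
\]
The bounds follow from \eqref{basic}, since
\[
\tfrac1{\gamma_0}+\tfrac16+\tfrac1{q_1}=\tfrac1{\gamma_0}+\tfrac13+\theta=\tfrac12+\tfrac1{2\gamma_0}+\tfrac1{q_2}=1.\qedhere
\]
\end{proof}

Fix $k\ge4\sup_t\av{\pi(\vr(t))}$ and let $B=T_k\circ\pi$. We define
\begin{equation}\label{defQ}
\begin{gathered}
P(t)=\av{B(\vr)}\le k/4,\qquad e(t)=\|B(\vr)-P(t)\|_2^2,\\
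\Q(t)=\|\nabla\vu\|_2^2+e(t)+\int_{\{\pi(\vr)>k\}}\pi(\vr)\dd x .
\end{gathered}
\end{equation}

\begin{lemma}\label{l:Q}
We have $e(t)\to0$ as $t\to\infty$, and
\begin{equation}\label{Qint}
\int_0^\infty\Q\dd t\le C\int_0^\infty\|\nabla\vu\|_2^2\dd t+C\sup_{t\ge0}\|\sqrt\vr\,\vu\|_2<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Write $\pi_x=\pi(\vr(t,x))$ and
\[
X(t)=\big\langle B(\vr)(\pi(\vr)-\av{\pi(\vr)})\big\rangle=\frac12\iint(\pi_x-\pi_y)\big(T_k(\pi_x)-T_k(\pi_y)\big)\dd x\dd y .
\]
Since $0\le T_k'\le1$, the integrand is non-negative and $X\ge e$. The set $\{y:\pi_y\le k/2\}$ has measure at least $1/2$. Hence also $X\ge\frac k8\int_{\{\pi(\vr)>k\}}\pi(\vr)\dd x$. Moreover,
\[
\nu\av{B(\vr)\Div\vu}\le\nu e^{1/2}\|\Div\vu\|_2\le\tfrac12X+C\|\nabla\vu\|_2^2 .
\]
Lemma \ref{l:flux} with $b=B$ now gives \eqref{Qint}. By \eqref{REN} applied to $B$ and $B^2$, we have $|e'|\le C\|\nabla\vu\|_2$. So $e$ is uniformly continuous and integrable, and it tends to zero.
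\end{proof}

\subsection{Limit distributions}

By \eqref{basic}, the $\gamma$-th moments of $\sigma_t$ are bounded. Therefore $\omega\ne\emptyset$, and its elements have mean $M$. Let $\sigma_{t_n}\to\sigma$ with $t_n\to\infty$. Then $P(t_n)\to P_*:=\int B\dd\sigma\le k/4$, and $\int(B-P_*)^2\dd\sigma=0$ by Lemma \ref{l:Q}. Thus $\pi=P_*$ on the support of $\sigma$. Since $M>0$, we have $P_*>0$, so $\sigma$ is static. This proves the first part of Theorem \ref{th:law}.

\subsection{Masses of the phases}\label{s:mass}

Let $P_*\in(0,k/4]$ be a regular value of $\pi$, and let $\pi^{-1}(P_*)=\{r_1,\dots,r_N\}$. For a small $\eta\in(0,P_*/8)$, the set $\{|\pi-P_*|\le4\eta\}$ is a union of disjoint compact intervals $J_i\ni r_i$ on which $\pi'\ne0$. Let $\rho_i$ be the inverse of $\pi|_{J_i}$, and put $J_i'=\{r\in J_i:|\pi(r)-P_*|\le2\eta\}$.

Choose $\chi_i\in C^2$ supported in $J_i$, equal to $1$ on $J_i'$, and monotone on each side of $J_i'$. We set
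\[
\beta_i=\vr\chi_i(\vr),\quad m_i(t)=\av{\beta_i},\quad G_i(t)=\{x:\vr(t,x)\in J_i'\},\quad\mathcal B(t)=\T^3\setminus\bigcup_iG_i(t).
\]
For $m=(m_1,\dots,m_N)$ let
\[
F(m,s)=\sum_{i=1}^N\frac{m_i}{\rho_i(s)}-1 .
\]
The equation $F(m,s)=0$ says that phases with masses $m_i$ and pressure $s$ fill the torus. By \eqref{REN},
\begin{equation}\label{betai}
\pt\beta_i+\Div(\beta_i\vu)=\Sigma_i:=-\vr^2\chi_i'(\vr)\Div\vu .
\end{equation}

\begin{lemma}\label{l:mass}
At the times when $|P(t)-P_*|\le\eta$, we have
\begin{equation}\label{masses}
|\mathcal B|\le Ce,\qquad |m'|+\sum_i\|\Sigma_i\|_1\le C\|\mathbf 1_{\mathcal B}\Div\vu\|_1\le C\Q,\qquad|F(m,P)|\le Ce^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
On $\mathcal B$ we have $|B(\vr)-P|\ge\eta$, which gives the first bound. The second follows by the Cauchy--Schwarz inequality, since $\Sigma_i$ vanishes outside $\mathcal B$. For the third, note that $\vr=\rho_i(B(\vr))$ wherever $\chi_i(\vr)\ne0$. Hence
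\[
F(m,P)=\sum_i\Big\langle\beta_i\Big(\frac1{\rho_i(P)}-\frac1{\rho_i(B(\vr))}\Big)\Big\rangle-\Big\langle1-\sum_i\chi_i(\vr)\Big\rangle,
\]
and the right-hand side is at most $Ce^{1/2}+|\mathcal B|$ in absolute value.
\end{proof}

Since $\Q\in L^1(0,\infty)$ and $e\to0$, the following is an immediate consequence.

\begin{lemma}\label{l:trap}
Let $t_n'\ge t_n\to\infty$ and $m(t_n)\to m_*$. Suppose that $|P-P_*|\le\eta$ on $[t_n,t_n']$ and that $P(t_n')=s$ for all $n$. Then $F(m_*,s)=0$.
\end{lemma}

\subsection{Polynomial pressure}

Let $\pi$ be a polynomial and suppose that $P(t)$ has no limit. Since $P$ is continuous, we can choose a regular value $P_*$ and $\eta$ as above with
\[
\liminf_{t\to\infty}P(t)<P_*-\eta<P_*+\eta<\limsup_{t\to\infty}P(t).
\]
Take $t_n\to\infty$ with $P(t_n)=P_*$. After $t_n$, the function $P$ leaves $[P_*-\eta,P_*+\eta]$. Along a subsequence, $m(t_n)\to m_*$ and the first exit is always through the same endpoint. By Lemma \ref{l:trap}, $F(m_*,\cdot)$ vanishes on an interval.

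We continue this identity analytically along a path to infinity in $\mathbb C$ that avoids $0$ and the critical values of $\pi$. Along this path all roots of $\pi(\rho)=s$ tend to infinity, so $F(m_*,s)\to-1$. This is a contradiction. Hence $P(t)$ has a limit $P_\infty$, which is positive.

Let $r$ be one of the finitely many points of $\pi^{-1}(P_\infty)$. Let $\chi$ be a smooth cut-off equal to $1$ near $r$, whose support contains no other such point. For large $t$, the quantity $|B-P(t)|$ is bounded from below on the support of $\chi'$. As in Lemma \ref{l:mass}, it follows that $|\frac{\mathrm d}{\mathrm dt}\av{\vr\chi(\vr)}|\le C\Q$. Hence $\av{\vr\chi(\vr)}$ converges, and all elements of $\omega$ give the same weight to $r$. Theorem \ref{th:law} is proved.

\section{Proof of Theorem \ref{th:main}}

\subsection{Convergence of the pressure}

Let $\sigma_*$ be a non-degenerate measure with pressure $P_*$. We use the notation of Section \ref{s:mass} and put $m_{*,i}=r_i\sigma_*(\{r_i\})$. By \eqref{ND},
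\begin{equation}\label{IFT}
F(m_*,P_*)=0,\qquad\partial_sF(m_*,P_*)=-\int\frac{\dd\sigma_*(r)}{r\pi'(r)}\ne0 .
\end{equation}

Suppose that $\sigma_{t_n}\to\sigma_*$ with $t_n\to\infty$. Then $P(t_n)\to P_*$ and $m(t_n)\to m_*$. For every small $\eta'>0$ we have $F(m_*,P_*\pm\eta')\ne0$. By Lemma \ref{l:trap}, for large $n$ the function $P$ cannot reach $P_*\pm\eta'$ after $t_n$. Therefore $P(t)\to P_*$. By \eqref{masses}, also $m(t)\to m_*$, and so $\sigma_t\to\sigma_*$.

In particular, for any $\eta_0>0$ there is $T_0$ such that
\begin{equation}\label{near}
|P(t)-P_*|+|m(t)-m_*|\le\eta_0\quad\text{for all }t\ge T_0 .
\end{equation}
In Sections \ref{s:dec} and \ref{s:weak} we use only \eqref{IFT} and \eqref{near}, with a small $\eta_0\le\eta$ depending on $\pi$ and $\sigma_*$.

\subsection{Decomposition of the velocity}\label{s:dec}

We need a bounded substitute for the density. Fix $K\ge1$ such that $\pi(r)>k$ and $r^\gamma\le C\pi(r)$ for $r\ge K$, and put $\beta=T_K(\vr)$. By \eqref{REN} and \eqref{defQ},
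\begin{equation}\label{beta}
\pt\beta+\Div(\beta\vu)=\Sigma,\qquad|\Sigma|\le\beta\,\mathbf 1_{\mathcal B}|\Div\vu|,\qquad\|\vr-\beta\|_{6/5}\le C\min\{\Q,1\}^{5/6}\le C\Q^{1/2}.
\end{equation}

\begin{prop}\label{p:dec}
There are vector fields $\vxi$ and $\vV$ on $(T_0,\infty)\times\T^3$ such that
\begin{equation}\label{dec}
\vu=\pt\vxi+\vu\cdot\nabla\vxi+\vV,\qquad\|\vxi\|_{W^{1,2}}^2+\|\vV\|_1\le C\Q .
\end{equation}
Moreover, for every integer $L\ge1$ and $h=8^{-L}$ there is $g_L\ge0$ such that, almost everywhere,
\begin{equation}\label{twopoint}
|\vV(t,x)-\vV(t,y)|\le(|x-y|+h)\big(g_L(t,x)+g_L(t,y)\big),\qquad\|g_L\|_1\le CL\Q .
\end{equation}
\end{prop}

\begin{proof}
\textbf{The potential part.} By \eqref{IFT}, \eqref{near} and the implicit function theorem, the equation $F(m(t),s(t))=0$ defines $s(t)$ near $P_*$ as a $C^1$ function of $m(t)$. By \eqref{masses},
\begin{equation}\label{sBV}
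|s'|\le C\Q,\qquad|s-P|\le C|F(m,P)|\le Ce^{1/2}.
\end{equation}
We introduce the bounded function
\[
z=\sum_i\chi_i(\vr)\log\frac{\rho_i(s(t))}{\vr}.
\]
Since $|z|\le C|B(\vr)-s|$, we have $\|z\|_2^2\le C\Q$. By \eqref{REN},
\[
D_tz=\sum_i\Big(\chi_i(\vr)-\vr\chi_i'(\vr)\log\frac{\rho_i(s)}\vr\Big)\Div\vu+s'\sum_i\chi_i(\vr)\frac{\rho_i'(s)}{\rho_i(s)} .
\]
The coefficient of $\Div\vu$ is bounded and equals $1$ outside $\mathcal B$. Hence
\[
\pt z+\Div(z\vu)=\Div\vu+f,\qquad|f|\le|z\Div\vu|+C\mathbf 1_{\mathcal B}|\Div\vu|+C|s'|,
\]
and $\|f\|_1\le C\Q$ by \eqref{masses} and \eqref{sBV}.

Let $\vxi_1=\nabla\Delta^{-1}z$, so that $\|\vxi_1\|_{W^{1,2}}^2\le C\Q$. Applying $\nabla\Delta^{-1}$ to the last equation gives
\begin{equation}\label{pot}
\nabla\Delta^{-1}\Div\vu=D_t\vxi_1+\big[\mathcal R(z\vu)-(\mathcal Rz)\vu\big]-\nabla\Delta^{-1}f .
\end{equation}
The bracket has $L^1$ norm at most $C\|z\|_2\|\vu\|_6\le C\Q$.

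\textbf{The solenoidal part.} Let $\mathbb P$ be the projection onto divergence-free fields with zero mean, and let $\vxi_2=\mu^{-1}\Delta^{-1}\mathbb P(\vr\vu)$. Equation \eqref{ME} gives
\begin{equation}\label{sol}
\mathbb P\vu=D_t\vxi_2+\mu^{-1}\Delta^{-1}\mathbb P\Div(\vr\vu\otimes\vu)-\vu\cdot\nabla\vxi_2 .
\end{equation}
By \eqref{basic} we have $\|\vr\vu\otimes\vu\|_1\le C\Q$ and
\[
\|\vxi_2\|_{W^{1,2}}\le C\|\vxi_2\|_{W^{2,6/5}}\le C\|\vr\|_{3/2}\|\vu\|_6\le C\Q^{1/2}.
\]
Consequently,
\[
\|\vu\cdot\nabla\vxi_2\|_{W^{1,1}}\le C\|\vu\|_{W^{1,2}}\|\nabla\vxi_2\|_2+C\|\vu\|_6\|\nabla^2\vxi_2\|_{6/5}\le C\Q .
\]

Adding \eqref{pot} and \eqref{sol}, we get
\[
\vu-\av\vu=D_t\vxi_0+\vV_0,\qquad\vxi_0=\vxi_1+\vxi_2,\qquad\|\vV_0\|_1\le C\Q .
\]
The bracket in \eqref{pot} satisfies \eqref{twopoint} by Lemma \ref{l:two}(b). The other three terms of $\vV_0$ satisfy it by Lemma \ref{l:two}(a).

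\textbf{The mean velocity.} We have $\av\beta\ge\sum_im_i\ge c>0$. Put $\boldsymbol\zeta(t)=-\av{\beta\vxi_0}/\av\beta$, so that $|\boldsymbol\zeta|^2\le C\Q$. By Lemma \ref{l:DL}(c),
\[
\frac{\mathrm d}{\mathrm dt}\av{\beta\vxi_0}=-\av\beta\av\vu+\av{\beta\vu}-\av{\beta\vV_0}+\av{\Sigma\vxi_0}.
\]
Since $\av{\beta\vu}=\av{(\beta-\vr)\vu}$, the last three terms are $O(\Q)$ by \eqref{beta}. Also $|\av{\beta\vxi_0}\av\Sigma|\le C\Q$. Therefore $|\boldsymbol\zeta'-\av\vu|\le C\Q$. The fields $\vxi=\vxi_0+\boldsymbol\zeta$ and $\vV=\vV_0+\av\vu-\boldsymbol\zeta'$ have the required properties.
\end{proof}

Note that \eqref{dec} implies that $\pt\vxi\in L^1$ on bounded time intervals.

\subsection{Weak convergence of density}\label{s:weak}

\begin{lemma}\label{l:weak}
Let $T\ge T_0$ and $\int_T^\infty\Q\dd t\le\ep\le1$. For $\psi\in C^2(\T^3)$ and all $t,t'\ge T$,
\[
\big|\av{(\beta_i(t)-\beta_i(t'))\psi}\big|\le C\ep^{1/2}\|\psi\|_{C^2}.
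\]
\end{lemma}

\begin{proof}
We may assume $\|\psi\|_{C^2}=1$. By \eqref{betai}, \eqref{dec} and Lemma \ref{l:DL}(c),
\[
\frac{\mathrm d}{\mathrm dt}\big\langle\beta_i(\psi-\vxi\cdot\nabla\psi)\big\rangle=\big\langle\Sigma_i(\psi-\vxi\cdot\nabla\psi)\big\rangle+\big\langle\beta_i(\vV\cdot\nabla\psi-\vxi\cdot\nabla^2\psi\,\vu)\big\rangle .
\]
The right-hand side is $O(\Q)$, because $\|\Sigma_i\|_1+\|\Sigma_i\|_2^2\le C\Q$. This proves the claim for almost all pairs of times at which $\Q\le\ep$.

Every interval $[t,t+1]$ with $t\ge T$ contains a set of such times of positive measure. On this interval, by \eqref{betai}, the function $\av{\beta_i\psi}$ varies by at most $C\int_t^{t+1}\|\nabla\vu\|_2\le C\ep^{1/2}$. The claim follows for all $t,t'$.
\end{proof}

Put $\tilde\vr=\sum_ir_i\chi_i(\vr)$. Since $\sigma_t\to\sigma_*$ with bounded $\gamma$-th moments,
\begin{equation}\label{tilde}
\|\vr(t)-\tilde\vr(t)\|_1+\Big\|\sum_i\beta_i(t)-\tilde\vr(t)\Big\|_1\to0\quad\text{as }t\to\infty .
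\end{equation}
By Lemma \ref{l:weak}, $\tilde\vr(t)$ therefore converges weakly-$*$ in $L^\infty(\T^3)$.

\subsection{Strong convergence of density}

Fix $\ep\in(0,1)$ and choose $T\ge T_0$ such that
\[
\int_T^\infty\Q\dd t+\sup_{t\ge T}e(t)\le\ep .
\]
Choose compact sets $S_i\subset G_i(T)$ with $|G_i(T)\setminus S_i|\le\ep$. They are disjoint, so their mutual distances are at least some $d_0>0$. Let $L\ge1$ be an integer and $h=8^{-L}$. The constants below do not depend on $\ep,T,d_0$ or $L$.

\subsubsection*{Step 1: The corrected kernel}

Let $\varsigma$ be a smooth function on $\T^3$ that is comparable to $|y|^2$, and put $\Psi=\frac12\log(h^2+\varsigma)$. Then
\[
|\nabla^j\Psi(y)|\le C(|y|+h)^{-j},\qquad j=1,2 .
\]
From now on, $\Psi$ and its derivatives are evaluated at $x-y$. We write $[f]=f(t,x)-f(t,y)$ and $\mathbb D=\pt+\vu(x)\cdot\nabla_x+\vu(y)\cdot\nabla_y$. Define
\[
a=\nabla\Psi\cdot[\vxi],\qquad\mathcal K(t,x,y)=\exp\big(-4(\Psi-\sin a)\big).
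\]
Whatever the size of $\vxi$, we have
\begin{equation}\label{Kcomp}
c\,(|x-y|+h)^{-4}\le\mathcal K\le C(|x-y|+h)^{-4}.
\end{equation}

We have $\mathbb D\Psi=\nabla\Psi\cdot[\vu]$ and, by \eqref{dec},
\[
\mathbb Da=\nabla\Psi\cdot([\vu]-[\vV])+\nabla^2\Psi[\vu]\cdot[\vxi].
\]
Thus the term that is linear in $\vu$ cancels:
\[
\mathbb D(\Psi-\sin a)=(1-\cos a)\nabla\Psi\cdot[\vu]+\cos a\,\big(\nabla\Psi\cdot[\vV]-\nabla^2\Psi[\vu]\cdot[\vxi]\big).
\]
Using $|1-\cos a|\le|a|$, we obtain
\[
|\mathbb D\mathcal K|\le C\mathcal K\Big(\frac{|[\vu]|\,|[\vxi]|}{(|x-y|+h)^2}+\frac{|[\vV]|}{|x-y|+h}\Big).
\]
Let $g=C\big(g_L+(\mathcal M|\nabla\vu|)^2+(\mathcal M|\nabla\vxi|)^2\big)$, where $\mathcal M$ is the maximal function. By \eqref{Lusin} and Proposition \ref{p:dec},
\begin{equation}\label{DK}
|\mathbb D\mathcal K|\le\big(g(t,x)+g(t,y)\big)\mathcal K,\qquad\|g\|_1\le CL\Q .
\end{equation}

\subsubsection*{Step 2: The weighted inequality}

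Put $\Lambda=g+\mathbf 1_{\mathcal B}|\Div\vu|$, so that $\|\Lambda\|_1\le CL\Q$. By Lemma \ref{l:DL}(b) there are weights $0\le w_i\le1$ with
\[
D_tw_i=-\frac\Lambda Lw_i\quad\text{for }t>T,\qquad w_i(T)=\mathbf 1_{S_i}.
\]
Let $W_i=\beta w_i^L$. By Lemma \ref{l:DL}(a) and \eqref{beta},
\[
\pt W_i+\Div(W_i\vu)=(\Sigma-\Lambda\beta)w_i^L\le-gW_i .
\]

For fixed $h$ the kernel $\mathcal K$ is bounded. On bounded time intervals, $\pt\mathcal K\in L^1$ and $\nabla_{x,y}\mathcal K\in L^2$. By Lemma \ref{l:DL}(c), we may use $\mathcal K$ as a test function in the equation for $W_i(t,x)W_j(t,y)$ on $\T^6$. With \eqref{DK} this gives
\[
\frac{\mathrm d}{\mathrm dt}\iint\mathcal K\,W_i(x)W_j(y)\dd x\dd y\le0 .
\]
Now use \eqref{Kcomp} and the continuity of $W_i$ in time with values in $L^1$. For $i\ne j$ and all $t\ge T$,
\begin{equation}\label{sep}
\iint\frac{W_i(t,x)W_j(t,y)}{(|x-y|+h)^4}\dd x\dd y\le C\iint\frac{W_i(T,x)W_j(T,y)}{(|x-y|+h)^4}\dd x\dd y\le Cd_0^{-4}.
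\end{equation}

\subsubsection*{Step 3: Removal of the weights}

Since $|D_t\chi_i(\vr)|\le C\mathbf 1_{\mathcal B}|\Div\vu|$, Lemma \ref{l:DL}(a) gives
\[
\frac{\mathrm d}{\mathrm dt}\big\langle\beta(\chi_i(\vr)-w_i)^2\big\rangle\le C\|\mathbf 1_{\mathcal B}\Div\vu\|_1+\frac CL\|\Lambda\|_1\le C\Q .
\]
At time $T$ the differentiated quantity is at most $C(|G_i(T)\setminus S_i|+|\mathcal B(T)|)\le C\ep$. Hence it is at most $C\ep$ for all $t\ge T$.

On $G_i(t)$ we have $\chi_i(\vr)=1$ and $\beta=\vr\ge c$. So the sets $A_i(t)=G_i(t)\cap\{w_i(t)\ge1/2\}$ satisfy
\begin{equation}\label{Ai}
\Big|\T^3\setminus\bigcup_iA_i(t)\Big|\le C\ep .
\end{equation}
On $A_i(t)$ we have $W_i\ge c\,2^{-L}$. By \eqref{sep}, for $i\ne j$,
\begin{equation}\label{AiAj}
\big|\{(x,y)\in A_i(t)\times A_j(t):|x-y|\le h\}\big|\le C\,4^Lh^4d_0^{-4}=C\,2^{-L}h^3d_0^{-4}.
\end{equation}

Let $\kappa_h$ be the normalized characteristic function of the ball of radius $h$. The function $\tilde\vr(t)$ is bounded and is constant on each $A_i(t)$. Therefore \eqref{Ai} and \eqref{AiAj} yield
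\[
\|\tilde\vr(t)-\kappa_h*\tilde\vr(t)\|_1\le\frac C{h^3}\iint_{|x-y|\le h}|[\tilde\vr]|\dd x\dd y\le C\ep+C\,2^{-L}d_0^{-4}\quad\text{for all }t\ge T .
\]
Fix $L$ so that $2^{-L}d_0^{-4}\le\ep$. By Section \ref{s:weak}, $\kappa_h*\tilde\vr(t)$ converges in $L^1$. Hence
\[
\limsup_{t,t'\to\infty}\|\tilde\vr(t)-\tilde\vr(t')\|_1\le C\ep .
\]

Since $\ep$ is arbitrary, \eqref{tilde} shows that $\vr(t)$ converges in $L^1$ to some $\vr_\infty$. By \eqref{basic}, it converges in $L^q$ for all $q<\gamma$. The distribution of $\vr_\infty$ is $\sigma_*$, so $\pi(\vr_\infty)=P_*$. Theorem \ref{th:main} is proved.

\begin{rmk}
Suppose in addition that $E$ is non-increasing outside a null set of times. Choosing times with $\Q(t_n)\to0$, we see that $E(t)\to\av{\Pi(\vr_\infty)}$. The lemmas of Fatou and Scheff\'e then give $\|\sqrt\vr\,\vu(t)\|_2\to0$ and $\vr(t)\to\vr_\infty$ in $L^\gamma$, outside that null set.
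\end{rmk}

\section{Proof of Theorem \ref{th:stab}}

Let $\sigma_*$ be the distribution of $\vr_*$ and let $P_*$ be its pressure. For small $\delta$, the quantities $E_0$ and $1/M$ are bounded in terms of $\vr_*$. So we can fix $k\ge4P_*$ and all the objects of Section \ref{s:mass} independently of the solution.

\subsection{The modified energy}

Let $I_+=\{i:\pi'(r_i)>0\}$. For a large constant $A>\max_i|\Pi'(r_i)|$ we set
\[
H(r)=-A+\sum_{i\in I_+}\big(A+\Pi'(r_i)\big)\chi_i(r),\qquad\widetilde\Pi(r)=\Pi(r)+P_*-rH(r).
\]
Recall that $r\Pi'-\Pi=\pi$ and $\Pi''=\pi'/r$. For $i\in I_+$ we thus have $\widetilde\Pi(r_i)=0$ and
\[
\widetilde\Pi(r)\ge\Pi(r)-\Pi(r_i)-\Pi'(r_i)(r-r_i)\ge c(r-r_i)^2\quad\text{on }J_i .
\]
Outside these intervals, $\widetilde\Pi=\Pi+P_*+Ar$. This is at least $c(1+r^\gamma)$ if $A$ is large, because $P_*>0$ and $\Pi(0)=0$. Consequently,
\begin{equation}\label{coer}
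\widetilde\Pi(r)\ge c(1+r^\gamma)\ \text{ for }r\notin\bigcup_{i\in I_+}J_i',\qquad|\pi-P_*|\le C\big(\widetilde\Pi^{1/2}+\widetilde\Pi\big).
\end{equation}

Put $\widetilde E=\av{\frac12\vr|\vu|^2+\widetilde\Pi(\vr)}$. Inequality \eqref{EI} gives
\begin{equation}\label{Theta}
\widetilde E(\tau)+c\int_0^\tau\|\nabla\vu\|_2^2\dd t\le\Theta(\tau):=E_0+P_*-\av{\vr H(\vr)}(\tau)\quad\text{for a.e. }\tau .
\end{equation}
The function $\Theta$ is continuous. Its initial value is the modified energy of the data, which tends to zero with $\delta$. By \eqref{betai},
\[
\Theta'=\av{b(\vr)\Div\vu},\qquad b(r)=r^2H'(r).
\]
The cut-offs $\chi_i$ decrease away from $J_i'$, and $\pi$ is increasing on $J_i$ for $i\in I_+$. Therefore
\begin{equation}\label{sign}
b(r)\big(\pi(r)-P_*\big)\le-2\eta|b(r)| .
\end{equation}

\subsection{Uniform estimates}

Let $\delta_1>0$ be small, and take $\delta\le\delta_1$ so small that $\Theta(0)\le\delta_1/2$. Suppose that $\Theta$ reaches the value $\delta_1$, for the first time at $\tau$.

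On $(0,\tau)$, \eqref{coer} and \eqref{Theta} give $|\av{\pi(\vr)}-P_*|\le C\delta_1^{1/2}\le\eta$. By \eqref{sign}, it follows that $\av{b(\vr)(\pi(\vr)-\av{\pi(\vr)})}\le0$. In the notation of Lemma \ref{l:flux}, we also have $n\le C\delta_1$. That lemma yields, for a.e.\ $t<\tau$,
\[
\nu\big(\Theta(t)-\Theta(0)\big)\le|I(t)|+|I(0)|+\int_0^t|R|\le C\delta_1^{1+\theta/2}.
\]
Letting $t\to\tau$, we get $\nu\delta_1/2\le C\delta_1^{1+\theta/2}$, which is false for small $\delta_1$. Hence $\Theta<\delta_1$ for all times.

From \eqref{Theta}, \eqref{coer} and \eqref{Qint} we conclude that
\begin{equation}\label{small}
\operatorname*{ess\,sup}_{t>0}\widetilde E\le\delta_1,\qquad\sup_{t\ge0}|P(t)-P_*|+\int_0^\infty\Q\dd t\le C\delta_1^{1/2}.
\end{equation}
By \eqref{masses}, also $|m(t)-m_*|\le C\delta_1^{1/2}$ for all $t$. Thus \eqref{near} holds with $T_0=0$ if $\delta_1$ is small.

\subsection{Conclusion}

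Every element of $\omega$ has pressure close to $P_*$ and phase masses close to $m_*$. Since \eqref{ND} is an open condition, these elements are non-degenerate, and Theorem \ref{th:main} applies.

It remains to compare $\vr(t)$ with $\vr_*$. By Lemma \ref{l:weak} with $T=0$, for each $\psi\in C^2(\T^3)$,
\[
\sup_{t\ge0}\big|\big\langle\big(\beta_i(t)-r_i\mathbf 1_{\{\vr_*=r_i\}}\big)\psi\big\rangle\big|\le C\delta_1^{1/4}\|\psi\|_{C^2}.
\]
We approximate $\mathbf 1_{\{\vr_*\ne r_i\}}$ in $L^1$ by such functions $\psi$. Since $\beta_i$ is bounded, this gives
\[
\sup_{t\ge0}\int_{\{\vr_*\ne r_i\}}\beta_i(t)\dd x\to0\quad\text{as }\delta_1\to0 .
\]
Hence $|G_i(t)\cap\{\vr_*\ne r_i\}|\to0$, uniformly in $t$ and in the solution. By the lower bounds for $\widetilde\Pi$ and \eqref{small}, for a.e.\ $t$,
\[
\sum_{i\in I_+}\int_{G_i(t)}|\vr-r_i|^2\dd x+\int_{\T^3\setminus\bigcup_{i\in I_+}G_i(t)}(1+\vr^\gamma)\dd x+\int_{\T^3}\vr|\vu|^2\dd x\le C\delta_1 .
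\]
Therefore $\|\vr(t)-\vr_*\|_\gamma$ and the kinetic energy tend to zero with $\delta_1$, uniformly in $t$. Theorem \ref{th:stab} is proved.

\appendix
\section{Appendix}

We use the classical inequality
\begin{equation}\label{Lusin}
|f(x)-f(y)|\le C|x-y|\big(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(y)\big)\quad\text{a.e.},\qquad f\in W^{1,2}(\T^3),
\end{equation}
and the boundedness of $\mathcal M$ on $L^2$.

\subsection{Transport equations}

\begin{lemma}\label{l:DL}
Let $\vu\in L^2(t_0,t_1;W^{1,2}(\T^d))$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $f$ be a bounded vector-valued function with $D_tf\in L^1$. Then $f\in C([t_0,t_1];L^1)$, and $D_t\Phi(f)=\nabla\Phi(f)\cdot D_tf$ for every $\Phi\in C^1$.
\item Let $0\le\Lambda\in L^1$ and $0\le w_0\le1$. Then the problem $D_tw=-\Lambda w$, $w(t_0)=w_0$, has a solution with $0\le w\le1$.
\item Let $f$ be bounded and $\pt f+\Div(f\vu)=g\in L^1$. Let $\pt\psi\in L^1$ and $\psi,\nabla\psi\in L^2$. If either $\psi\in L^\infty$ or $g\in L^2$, then $\frac{\mathrm d}{\mathrm dt}\av{f\psi}=\av{fD_t\psi+g\psi}$ in the sense of distributions.
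\end{enumerate}
\end{lemma}

Part (a) is the renormalization theorem of DiPerna and Lions \cite{DL}. For (b), mollify $\vu,\Lambda,w_0$, solve by characteristics and take a weak-$*$ limit. For (c), mollify $\psi$.

\subsection{The renormalized continuity equation}

The classical commutator argument requires $\vr\in L^2$. For non-negative densities less is needed. The exponent below is the one in the uniqueness theory of Bru\`e, Colombo and De Lellis \cite{BCDL}; see also \cite{BCK}.

\begin{prop}\label{p:ren}
Let $0\le\vr\in L^{4/3}((0,T)\times\T^3)$ and $\vu\in L^2(0,T;W^{1,2}(\T^3))$ satisfy $\vr\vu\in L^1$ and \eqref{CE}. Then \eqref{REN} holds.
\end{prop}

\begin{proof}
Let $\kappa\ge0$ be a mollifier supported in the unit ball with $|\nabla\kappa|\le C\kappa^{1/3}$, for instance the cube of a smooth bump function. Write $f_\ep=\kappa_\ep*f$ and
\[
r_\ep[f]=\Div\big(f_\ep\vu-(f\vu)_\ep\big)=f_\ep\Div\vu+\int\nabla\kappa_\ep(x-y)\cdot\big(\vu(x)-\vu(y)\big)f(y)\dd y .
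\]
Then $\pt\vr_\ep+\Div(\vr_\ep\vu)=r_\ep[\vr]$. Let $b'$ be supported in $[0,M_0]$. It suffices to show that $\mathbf 1_{\{\vr_\ep\le M_0\}}r_\ep[\vr]\to0$ in $L^1$.

Let $0\le f\le\vr$, and let $\mathcal A$ denote the average over the ball $B(x,\ep)$. Where $\vr_\ep(x)\le M_0$, H\"older's inequality with exponents $3,2,6$ gives
\[
|r_\ep[f](x)|\le CM_0^{1/3}\big(\mathcal Af^{4/3}\big)^{1/2}\Big(|\Div\vu(x)|+\ep^{-1}\big(\mathcal A|\vu-\vu(x)|^6\big)^{1/6}\Big).
\]
By the Sobolev--Poincar\'e inequality, the last factor is at most $C(\mathcal A|\nabla\vu|^2)^{1/2}+C\mathcal M|\nabla\vu|(x)$. Hence
\[
\big\|\mathbf 1_{\{\vr_\ep\le M_0\}}r_\ep[f]\big\|_{L^1_{t,x}}\le CM_0^{1/3}\|f\|_{L^{4/3}_{t,x}}^{2/3}\|\nabla\vu\|_{L^2_{t,x}}.
\]
For $f=\vr\mathbf 1_{\{\vr>n\}}$, the right-hand side tends to zero as $n\to\infty$. For the bounded function $\vr-f$, we have $r_\ep[\vr-f]\to0$ in $L^1$ by \cite[Lemma II.1]{DL}.
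\end{proof}

For a weak solution, Lemma \ref{l:DL}(a) now shows that each $T_k(\vr)$ is continuous in time with values in $L^1$. Since $T_k(\vr)\to\vr$ in $L^\infty(0,\infty;L^1)$, the same is true of $\vr$.

\subsection{Two-point estimates}

\begin{lemma}\label{l:two}
Let $L\ge1$ and $h=8^{-L}$. In each of the following cases there is $g\ge0$ such that
\[
|v(x)-v(y)|\le(|x-y|+h)\big(g(x)+g(y)\big)\quad\text{for a.e. }x,y\in\T^3 .
\]
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $v=\mathcal Sf$, where $f\in L^1$ and $\mathcal S$ is a Fourier multiplier whose symbol is smooth away from the origin and homogeneous of degree $-1$. Then $\|g\|_1\le CL\|f\|_1$. In particular, the estimate holds for $v\in W^{1,1}$, with $\|g\|_1\le CL\|\nabla v\|_1$.
\item $v=\mathcal R(z\vu)-(\mathcal Rz)\vu$, where $z\in L^2$ and $\vu\in W^{1,2}$. Then $\|g\|_1\le CL\big(\|z\|_2^2+\|\nabla\vu\|_2^2\big)$.
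\end{enumerate}
\end{lemma}

\begin{proof}
Put $k_h(y)=|y|^{-2}(|y|+h)^{-1}$, so that $\|k_h\|_1\le CL$. Let $r=|x-y|$. We use the elementary bounds
\begin{equation}\label{kh}
|y'|^{-2}\le3(r+h)k_h(y')\ \text{ if }|y'|\le3r,\qquad r|y'|^{-3}\le(r+h)k_h(y')\ \text{ if }|y'|\ge r .
\end{equation}

(a) The periodic kernel $\Gamma$ of $\mathcal S$ satisfies $|\nabla^j\Gamma(y')|\le C|y'|^{-2-j}$ for $j=0,1$. If $|x-x'|\le2r$, we estimate $\Gamma(x-x')$ and $\Gamma(y-x')$ separately. Otherwise we use the mean value theorem. In both cases \eqref{kh} gives
\[
|\Gamma(x-x')-\Gamma(y-x')|\le C(r+h)\big(k_h(x-x')+k_h(y-x')\big).
\]
So we may take $g=Ck_h*|f|$. For $v\in W^{1,1}$, write $v=\av v+\Delta^{-1}\Div\nabla v$.

(b) Away from the origin, the kernel $\Gamma$ of $\mathcal R$ satisfies $|\nabla^j\Gamma(y')|\le C|y'|^{-3-j}$. We have
\[
v(x)=\int N(x,x')z(x')\dd x',\qquad N(x,x')=\Gamma(x-x')\big(\vu(x')-\vu(x)\big).
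\]
Put $\mathsf m=\mathcal M|\nabla\vu|$. If $|x-x'|\le2r$, we estimate $N(x,x')$ and $N(y,x')$ separately. Otherwise we write
\[
N(x,x')-N(y,x')=\big(\Gamma(x-x')-\Gamma(y-x')\big)\big(\vu(x')-\vu(x)\big)+\Gamma(y-x')\big(\vu(y)-\vu(x)\big).
\]
In both cases, \eqref{Lusin} and \eqref{kh} give
\[
|N(x,x')-N(y,x')|\le C(r+h)\big(k_h(x-x')+k_h(y-x')\big)\big(\mathsf m(x)+\mathsf m(y)+\mathsf m(x')\big).
\]
By Young's inequality we may take
\[
g=C\Big(k_h*(\mathsf m|z|)+L\,\mathsf m^2+L^{-1}(k_h*|z|)^2\Big),
\]
which satisfies the stated bound.
\end{proof}

\end{document}
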